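\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dom}{{\rm dom\,}}
\newcommand{\Mn}{M$^{\natural}$}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bM}{\mathbf{M}}

\title{Two-Sided Multiple Exchange Property for\\
\Mn-concave Functions and Valuated Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiple exchange property of \Mn-concave set functions is extended to
exchanges in which subsets of both given sets are prescribed.
The size of the exchange is bounded linearly in the number of prescribed elements.
The result contains Murota's multiple exchange theorems and the
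exchange theorem of Oki and Schwarcz for matroid bases.
The proof combines Fenchel-type duality with Brouwer's fixed point theorem.
It is also shown that the rank bound of Oki and Schwarcz, taken literally,
is false for valuated matroids.
\end{abstract}

\section{Introduction}
\label{SCintro}

\Mn-concave functions, a basic class in discrete convex analysis \cite{Mdca},
include the valuated matroids of Dress--Wenzel \cite{DW92}.
As set functions they coincide, by Fujishige--Yang \cite{FY03},
with the gross substitutes valuations of Kelso--Crawford \cite{KC82}.
Murota \cite{Mmult} extended to them the multiple exchange theorem
for matroid bases \cite{Bry73,Gre73,Woo74}:
For $X,Y$ and $I\subseteq X\setminus Y$, some $V\subseteq Y\setminus X$ satisfies
$f(X)+f(Y)\le f((X\setminus I)\cup V)+f((Y\setminus V)\cup I)$.
He later showed \cite{Mstrong} that $|V|\le |I|$ can be required.
In these theorems we choose what leaves $X$ but have no say in what leaves $Y$.

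For ordinary matroids, Oki--Schwarcz \cite{OS25} recently proved a two-sided theorem.
For bases $X,Y$ and subsets $I\subseteq X\setminus Y$ and $J\subseteq Y\setminus X$,
there are $U\supseteq I$ and $V\supseteq J$ that can be exchanged,
with $|U|=|V|$ at most the rank of $I\cup J$.
The content lies in the size bound, since $X\setminus Y$ and $Y\setminus X$
can always be exchanged.
Their proof minimizes $|U|$ by weighted matroid intersection.
With a valuation, the size must be controlled together with the function value,
and the problem is no longer a single intersection problem.

The aim of this paper is to prove a two-sided theorem for all \Mn-concave functions,
with the theorems of \cite{Mmult,Mstrong} and the above theorem of \cite{OS25}
as special cases.
To our knowledge, no size bound depending only on $|I|$ and $|J|$
was known in this generality.
Section~\ref{SCresult} states the results and Section~\ref{SCproof} proves the main one.
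Section~\ref{SCeco} gives an economic interpretation.
In Section~\ref{SCcounter} we construct a valuated matroid
for which the rank bound fails.

\section{Results}
\label{SCresult}

Let $N$ be a finite set and $f:2^N\to\RR\cup\{-\infty\}$ a function whose
effective domain $\dom f=\{X\mid f(X)>-\infty\}$ is nonempty.
We write $X+i$ for $X\cup\{i\}$ and $X-i$ for $X\setminus\{i\}$.
The function $f$ is {\em \Mn-concave} if it satisfies
\begin{quote}
{\bf (\Mn-EXC)} For $X,Y\in\dom f$ and $i\in X\setminus Y$, there is
$V\subseteq Y\setminus X$ with $|V|\le1$ such that
$f(X)+f(Y)\le f((X-i)\cup V)+f((Y\setminus V)+i)$.
\end{quote}
It is a {\em valuated matroid} if, in addition, all members of $\dom f$
have the same size; they then form the bases of a matroid.

Let $X,Y\in\dom f$, $I\subseteq X\setminus Y$ and $J\subseteq Y\setminus X$.
An {\em $(I,J)$-exchange} is a pair $(U,V)$ with
$I\subseteq U\subseteq X\setminus Y$ and $J\subseteq V\subseteq Y\setminus X$.
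Its {\em size} is $\max(|U|,|V|)$ and its {\em gain} is
\[
\gamma(U,V)=f((X\setminus U)\cup V)+f((Y\setminus V)\cup U)-f(X)-f(Y).
\]

\begin{theorem}\label{THmnat}
Let $f$ be \Mn-concave, and $X,Y,I,J$ as above.
There is an $(I,J)$-exchange with $\gamma(U,V)\ge0$ and size at most
$|I|+\max(2|J|-1,\,0)$.
It can be chosen so that, moreover, its size is at most $|I|+|J|$
or its gain is positive.
\end{theorem}

For $J=\emptyset$ this gives $U=I$ and $|V|\le|I|$, which is the theorem of \cite{Mstrong}.
As the roles of $I$ and $J$ can be interchanged,
the size can be made at most $\frac32(|I|+|J|)$.
No bound below $|I|+|J|$ is possible: take a direct sum of parallel pairs,
with $I$ and $J$ meeting different pairs.

Theorem~\ref{THmnat} comes from a finer statement for valuated matroids.
Let $\rho$ be the rank function of the matroid $\dom f$, and put
\[
\alpha=\rho((X\cap Y)\cup I\cup J)-|X\cap Y|-|I|,\qquad
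\beta=\rho((X\cup Y)\setminus(I\cup J))-|Y\setminus J|,
\]
\[
\tau=\min(\alpha,\beta),\qquad \kappa=\max(\alpha+\beta-1,\,0).
\]
Then $0\le\alpha,\beta\le|J|$ and $|I|+\tau\le\rho(I\cup J)$.
An exchange of finite gain has $|U|=|V|$.
The following is our main theorem.

\begin{theorem}\label{THmain}
Let $f$ be a valuated matroid, and $X,Y,I,J$ as above.
For every $\lambda\ge0$ there is an $(I,J)$-exchange such that
\begin{equation}\label{main}
|U\setminus I|\le\kappa,\qquad \gamma(U,V)\ge\lambda\,(|U\setminus I|-\tau).
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{SCproof}.
\end{proof}

There are finitely many exchanges, so for small $\lambda>0$
the inequality $\gamma\ge-\lambda\tau$ forces $\gamma\ge0$.
Hence we obtain the following.

\begin{theorem}\label{THdich}
For a valuated matroid there is an $(I,J)$-exchange with $\gamma(U,V)\ge0$ and
$|U\setminus I|\le\kappa$ such that $|U\setminus I|\le\tau$ or $\gamma(U,V)>0$.
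\end{theorem}

\begin{proof}[Proof of Theorem~\ref{THmnat}]
Let $r$ and $r'$ be the largest and smallest sizes of members of $\dom f$.
Add $r-r'$ new elements to $N$, and put $\hat f(Z)=f(Z\cap N)$ for $|Z|=r$
and $\hat f(Z)=-\infty$ otherwise. This is a valuated matroid \cite[Section 4]{Mstrong}.
Pad $X$ and $Y$ to size $r$ with new elements, apply Theorem~\ref{THdich},
and drop the new elements from the exchange.
The gain is unchanged and the size does not increase.
It remains to use $\alpha,\beta\le|J|$.
\end{proof}

If $f$ is constant on $\dom f$, no gain is positive.
Theorem~\ref{THdich} then yields $|U|\le\rho(I\cup J)$,
which is the theorem of Oki--Schwarcz \cite[Theorem 1.6 (i)]{OS25}.
One would like to have this bound for every valuated matroid,
that is, to delete the alternative ``$\gamma(U,V)>0$'' from Theorem~\ref{THdich}.
This is impossible.

\begin{theorem}\label{THcounter}
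There exist a valuated matroid $f$, disjoint $X,Y\in\dom f$, and subsets
$I\subseteq X$, $J\subseteq Y$ such that $\rho(I\cup J)=|I|+1$,
while every $(I,J)$-exchange with $\gamma(U,V)\ge0$ has $|U|\ge|I|+2$.
\end{theorem}
\begin{proof}
See Section~\ref{SCcounter}.
\end{proof}

\begin{remark}
We do not know whether $\kappa$ is optimal.
In particular, we leave open whether nonnegative gain can always be achieved
with size at most $|I|+|J|$.
By Theorem~\ref{THdich}, this holds for valuated matroids when $\tau\le1$.
\end{remark}

\section{Proof of Theorem~\ref{THmain}}
\label{SCproof}

We use the following standard facts, here and in Section~\ref{SCcounter};
see \cite[Chapters 6, 8, 9]{Mdca} and \cite[Section 5.2]{Mspr}.
For a vector $p$ we write $p(Z)=\sum_{i\in Z}p_i$, and $\one$ is the all-one vector.

\begin{itemize}
\item[(F1)]
The conjugate $f^\bullet(p)=\max_Z\{f(Z)-p(Z)\}$ of an \Mn-concave function is submodular:
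$f^\bullet(p)+f^\bullet(p')\ge f^\bullet(p\vee p')+f^\bullet(p\wedge p')$,
where $\vee$ and $\wedge$ are the componentwise maximum and minimum.
\item[(F2)]
For \Mn-concave $f_1,f_2$ we have
$\max_Z\{f_1(Z)+f_2(Z)\}=\inf_p\{f_1^\bullet(p)+f_2^\bullet(-p)\}$.
\item[(F3)]
As long as the effective domain stays nonempty, \Mn-concavity is preserved by
adding a linear function, complementing the argument, fixing or maximizing out
some elements, convolution, and restriction to the sets of a given size.
\item[(F4)]
A basis maximizes a valuated matroid if no single exchange improves it.
A function whose effective domain is the basis family of a matroid is a valuated matroid
if (\Mn-EXC) holds whenever $|X\setminus Y|=2$.
\end{itemize}

Passing to $Z\mapsto f(Z\cup(X\cap Y))$ on the symmetric difference of $X$ and $Y$,
we may assume that $N$ is the disjoint union of $X$ and $Y$. Put
\[
X_0=X\setminus I,\qquad Y_0=Y\setminus J,\qquad N_0=X_0\cup Y_0 .
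\]
The $(I,J)$-exchanges correspond to the sets $Z\subseteq N_0$:
the two new sets are $I\cup Z$ and $J\cup(N_0\setminus Z)$, and $U\setminus I=Z\cap X_0$.
For $p,q\in\RR^{X_0}$ and $s\in\RR^{Y_0}$ define the convex functions
\begin{align*}
g_1(p,s)&=\max_{Z\subseteq N_0}\{f(I\cup Z)-p(Z\cap X_0)-s(Z\cap Y_0)\},\\
g_2(q,s)&=\max_{Z\subseteq N_0}\{f(J\cup Z)-q(Z\cap X_0)-s(Z\cap Y_0)\},\\
\Phi(p,q,s)&=g_1(p,s)+g_2(q,s)+q(X_0)+s(Y_0)-f(X)-f(Y).
\end{align*}
Call $(p,q,s)$ a {\em certificate} if $p\ge q+\lambda\one$ and $\Phi(p,q,s)<-\lambda\tau$.
The certificates form a convex set.

\begin{lemma}\label{LMcert}
Suppose that no exchange satisfies \eqref{main}.
Then for each $R\subseteq X_0$ with $|R|\le\kappa$ there is a certificate $u_R=(p,q,s)$
with $p_i-q_i=\lambda$ for all $i\in R$.
\end{lemma}
\begin{proof}
Let $t_i=\lambda$ for $i\in R$ and $t_i=\lambda+M$ for $i\in X_0\setminus R$.
For large $M>0$, the assumption gives
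\[
\max_{Z\subseteq N_0}\{[f(I\cup Z)-t(Z\cap X_0)]+f(J\cup(N_0\setminus Z))\}-f(X)-f(Y)<-\lambda\tau .
\]
Both summands are \Mn-concave in $Z$ and finite at $Z=X_0$.
By (F2) the left-hand side equals $\inf_{q,s}\Phi(q+t,q,s)$.
\end{proof}

We shall estimate $\Phi$ by two valuated matroids of small rank.
For $R\subseteq X_0$ let
\begin{align*}
e_1(R)&=\max_{K\subseteq I\cup J}f(Y_0\cup R\cup K)&&(|R|=\beta),\\
e_2(R)&=\max_{K\subseteq I\cup J}f((X_0\setminus R)\cup K)&&(|R|=\alpha),
\end{align*}
with value $-\infty$ on sets of other sizes.
Their effective domains are nonempty, because $\rho(N_0)=|Y_0|+\beta$
and $\rho(I\cup J)=|I|+\alpha$. By (F3) they are valuated matroids.
Put $h_1(p)=e_1^\bullet(p)$ and $h_2(q)=e_2^\bullet(-q)$.
The next lemma refines the use of submodularity in \cite{Mmult}.

\begin{lemma}\label{LMkey}
If $q\le w\le p$, then $\Phi(p,q,s)\ge [h_1(p)-h_1(w)]+[h_2(q)-h_2(w)]$.
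\end{lemma}
\begin{proof}
Let $G(a,b,x,y)$ be the value of $f^\bullet$ at the vector that equals
$a$ on $I$, $b$ on $J$, $x$ on $X_0$ and $y$ on $Y_0$; a scalar stands for a constant vector.
Let $M$ be large. A maximizing basis contains as many elements of price $-M$,
and as few of price $M$, as a basis can. Hence, for $x\in\{p,q,w\}$,
\begin{align*}
G(-M,M,x,s)&=g_1(x,s)+M|I|,\\
G(M,-M,x,s)&=g_2(x,s)+M|J|,\\
G(M,M,x,-M)&=h_1(x)+M(|Y_0|-|J|+\beta),\\
G(M,-M,x,-M)&=f(Y)+M|Y|,\\
G(-M,-M,x,M)&=h_2(x)-x(X_0)+M(|I|+\alpha),\\
G(-M,M,x,M)&=f(X)-x(X_0)+M|I|.
\end{align*}
Apply (F1) to $(-M,M,p,s)$ and $(M,M,w,s)$, and then to
$(M,M,w,-M)$ and $(M,-M,w,s)$. This gives the first two of the inequalities
\begin{align*}
g_1(w,s)-g_1(p,s)&\le G(M,M,w,s)-G(M,M,p,s),\\
G(M,M,w,s)&\le h_1(w)+g_2(w,s)-f(Y)-M(|J|-\beta),\\
G(M,M,p,s)&\ge h_1(p)-s(Y_0)-M(|J|-\beta).
\end{align*}
The third follows by evaluating at the basis that attains $h_1(p)$. Therefore
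\begin{equation}\label{ineqA}
g_1(w,s)-g_1(p,s)\le h_1(w)-h_1(p)+g_2(w,s)+s(Y_0)-f(Y).
\end{equation}
In the same way, (F1) for $(M,-M,q,s)$ and $(-M,-M,w,s)$,
(F1) for $(-M,-M,w,M)$ and $(-M,M,w,s)$, and the basis attaining $h_2(q)$ give
\begin{align*}
g_2(w,s)-g_2(q,s)&\le G(-M,-M,w,s)-G(-M,-M,q,s),\\
G(-M,-M,w,s)&\le h_2(w)+g_1(w,s)-f(X)+M(|I|+\alpha),\\
G(-M,-M,q,s)&\ge h_2(q)-q(X_0)+M(|I|+\alpha).
\end{align*}
Therefore
\begin{equation}\label{ineqB}
g_2(w,s)-g_2(q,s)\le h_2(w)-h_2(q)+g_1(w,s)+q(X_0)-f(X).
\end{equation}
In the sum of \eqref{ineqA} and \eqref{ineqB}, the terms $g_1(w,s)$ and $g_2(w,s)$
cancel, and the claim remains.
\end{proof}

For a valuated matroid $e$ on $X_0$ and $p\in\RR^{X_0}$, define
\[
\pi_e(p)_i=p_i-e^\bullet(p)+\max_{R\ni i}\{e(R)-p(R)\}\qquad(i\in X_0).
\]
We have $\pi_e(p)\le p$. The $i$th component is $-\infty$ if $i$ is a loop of $e$,
and is finite and continuous in $p$ otherwise.
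This is the familiar projection onto a tropical linear space (cf.\ \cite{Spe08});
we prove the two properties that we need.

\begin{lemma}\label{LMproj}
{\rm(1)} If $w\ge\pi_e(p)$, then $e^\bullet(w)\le e^\bullet(p)$.

{\rm(2)} If $e$ has rank $b\ge1$, the vectors $\pi_e(p)$, restricted to the nonloops,
lie in finitely many affine subspaces of dimension at most $b$,
each invariant under translation by $\one$.
\end{lemma}
\begin{proof}
Let $B$ maximize $e(R)-p(R)$. For $i\in B$ we have $\pi_e(p)_i=p_i$.
For a nonloop $i\notin B$, exchanging $i$ between an optimal $R\ni i$ and $B$ shows
that the maximum over $R\ni i$ is attained at some $B+i-j$. Thus
\[
\pi_e(p)_i=\max_{j\in B}\{p_j+e(B+i-j)-e(B)\}.
\]
Fixing $B$ and a maximizing $j$ for each $i$ gives (2).
For (1), put $w'=w\wedge p$. Then $w'=p$ on $B$ and $w'\ge\pi_e(p)$,
so no single exchange improves $B$ for $e(R)-w'(R)$.
By (F4), $e^\bullet(w)\le e^\bullet(w')=e^\bullet(p)$.
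\end{proof}

Let $L$ be the set of elements that are nonloops of both $e_1$ and $e_2$.
For $u=(p,q,s)$ put $\bar p=\pi_{e_1}(p)$, $\bar q=-\pi_{e_2}(-q)$, and
\[
z_i(u)=\bar p_i-\bar q_i\ \le\ p_i-q_i\qquad(i\in L).
\]

\begin{lemma}\label{LMviol}
For every certificate $u$ there is $i\in L$ with $z_i(u)>\lambda$.
\end{lemma}
\begin{proof}
Otherwise $\bar p_i-\lambda\le\bar q_i$ for all $i\in X_0$.
Since also $q_i\le p_i-\lambda$, the intervals $[q_i,\bar q_i]$ and
$[\bar p_i-\lambda,\,p_i-\lambda]$ have a common real point $w_i$.
Both $w$ and $w+\lambda\one$ lie between $q$ and $p$.
By Lemma~\ref{LMproj}(1) and the ranks of $e_1$ and $e_2$,
\[
h_1(w)-\lambda\beta=h_1(w+\lambda\one)\le h_1(p),\qquad
h_2(w+\lambda\one)-\lambda\alpha=h_2(w)\le h_2(q).
\]
Lemma~\ref{LMkey} gives $\Phi(u)\ge-\lambda\beta$ when applied to $w$,
and $\Phi(u)\ge-\lambda\alpha$ when applied to $w+\lambda\one$.
Hence $\Phi(u)\ge-\lambda\tau$, a contradiction.
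\end{proof}

We now complete the proof by a fixed point argument of
Knaster--Kuratowski--Mazurkiewicz type.
Suppose that no exchange satisfies \eqref{main},
and let $\mathcal K$ be the convex hull of the certificates $u_R$ of Lemma~\ref{LMcert}.
It is a nonempty compact convex set of certificates.
By Lemma~\ref{LMviol}, $L\ne\emptyset$, so that $\alpha,\beta\ge1$ and $\kappa=\alpha+\beta-1$.
By compactness there is $\delta>0$ with $\max_i z_i(u)\ge\lambda+\delta$ on $\mathcal K$.

By Lemma~\ref{LMproj}(2), the vectors $z(u)$ lie in finitely many affine subspaces of $\RR^L$
that are invariant under translation by $\one$.
Each has dimension at most $\alpha+\beta-1=\kappa$,
since the direction $\one$ is shared by $\bar p$ and $\bar q$.
Consequently, for $T\subseteq L$ with $|T|=\kappa+1$, the vectors $\varepsilon\in\RR^L$
for which some $z(u)+\varepsilon$ is constant on $T$ form a null set.
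Choose $\varepsilon$ outside all these sets, with $\|\varepsilon\|_\infty<\delta/2$.
Let $\zeta(u)=z(u)+\varepsilon$, and let $T(u)\ne\emptyset$ be the set of indices
at which $\zeta(u)$ is largest. Then, for $u\in\mathcal K$,
\begin{equation}\label{Tu}
|T(u)|\le\kappa,\qquad z_i(u)>\lambda\quad(i\in T(u)).
\end{equation}

For $R\subseteq L$ with $|R|\le\kappa$, let
$\varphi_R(u)=\max_{i\in L}\zeta_i(u)-\max_{i\in L\setminus R}\zeta_i(u)$,
or $\varphi_R(u)=1$ if $R=L$.
This is continuous and nonnegative, and it is positive exactly when $T(u)\subseteq R$.
By \eqref{Tu},
\[
u\ \longmapsto\ \sum_R\varphi_R(u)\,u_R\Big/\sum_R\varphi_R(u)
\]
is a well-defined continuous map of $\mathcal K$ into itself.
By Brouwer's theorem it has a fixed point $u=(p,q,s)$.
Take $i\in T(u)$. Every $R$ with $\varphi_R(u)>0$ contains $i$, and so $p_i-q_i=\lambda$.
Hence $z_i(u)\le\lambda$, which contradicts \eqref{Tu}.
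This proves Theorem~\ref{THmain}. \qed

\begin{remark}
The exchange can be found by solving one valuated matroid intersection problem
\cite[Section 5.2]{Mspr} for each $R\subseteq X_0$ with $|R|\le\kappa$.
This takes polynomial time for fixed $|J|$.
The proof does not give a polynomial algorithm in general,
whereas \cite{OS25} has one for matroids.
\end{remark}

\section{An Implication in Economics}
\label{SCeco}

Let two agents with the same valuation $f$ hold bundles $X$ and $Y$.
The second agent asks for the goods $I\subseteq X\setminus Y$,
and the first asks for $J\subseteq Y\setminus X$. Consider the following condition.
\begin{quote}
{\bf (SNC$_2$)} For all such $X,Y\in\dom f$, $I$ and $J$, both requests can be met
by a trade that does not decrease the total value and in which each agent gives up at most
$|I|+\max(2|J|-1,0)$ goods.
\end{quote}
With a suitable side payment, neither agent loses from such a trade.
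The case $J=\emptyset$ implies the strong no complementarities condition
of Gul--Stacchetti \cite{GS99}, which is equivalent to gross substitutability by \cite{Mmult}.
The two-sided condition is no more restrictive.

\begin{theorem}
A function $f:2^N\to\RR$ has the gross substitutes property
if and only if it satisfies {\rm(SNC$_2$)}.
\end{theorem}
\begin{proof}
The gross substitutes property is equivalent to (\Mn-EXC) by \cite{FY03}.
The latter implies (SNC$_2$) by Theorem~\ref{THmnat},
and is the case $|I|=1$, $J=\emptyset$ of (SNC$_2$).
\end{proof}

\section{Proof of Theorem~\ref{THcounter}}
\label{SCcounter}

We construct two single-element extensions of one valuated matroid,
and then combine them in such a way that the two new elements never occur together.
The idea of using incompatible extensions goes back to the V\'amos matroid.
For another recent failure of a linear-algebraic property in valuated matroids,
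see \cite{Eur26}. We make no attempt to keep the example small.

Let $n=1024$, $m=512$ and $\sigma=m-2$.
Let $A$ and $B$ be disjoint copies of ${\rm GF}(2)^{10}\setminus\{0\}$,
let $u$ be a further element, and put $E=(A\cup B)+u$. For $a\in A$ and $b\in B$ put
\[
B_a=\{b\in B\mid\langle a,b\rangle=0\},\qquad A_b=\{a\in A\mid\langle a,b\rangle=1\}.
\]
We use only the following properties, which are symmetric in $A$ and $B$.
\begin{itemize}
\item[(D1)] For each pair $(a,b)$, exactly one of $b\in B_a$ and $a\in A_b$ holds.
\item[(D2)] All $A_b$ and $B_a$ have size $m-1$ or $m$.
Two of them with different indices share at most $256$ elements.
\item[(D3)] If $\langle\cdot,\cdot\rangle$ is constant on $A'\times B'$
and $|A'|,|B'|\ge2$, then $|A'|+|B'|\le288$.
\end{itemize}
For (D3), both sizes are at most $256$ by (D2).
The differences within $A'$ and within $B'$ span orthogonal subspaces,
so $|A'||B'|\le n$ and one size is at most $32$.

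\subsection{The matroids}

For $\epsilon\in\{0,1\}$ let $O=\{u\}$ if $\epsilon=1$ and $O=\emptyset$ if $\epsilon=0$.
Let $\delta=\delta_{ab}$ be $1$ if $a\in A_b$ and $0$ otherwise.
Call $(A',B')$ a {\em block} if $B'\subseteq B_a$ for all $a\in A'$,
where $A'\subseteq A$ and $B'\subseteq B$.
Let $\mathcal F$ consist of $\emptyset$ and $E$, with capacities $c(\emptyset)=0$ and $c(E)=n$,
and of the following sets.
\[
\begin{array}{l|l@{\qquad}l|l}
F&c(F)&F&c(F)\\\hline
P=B\cup O&m&G_b=(B\cup A_b)+u&m+\sigma\\
P_a=B_a\cup O&\sigma&K_{ab}=(B_a\cup(A_b-a))+u&2\sigma\\
D_b=A_b+b+u&|A_b|+1&L_{ab}=K_{ab}\cup D_b&2\sigma+\delta\\
H_a=((A-a)\cup B_a)+u&n-1&T(A',B')=((A\setminus A')\cup B')+u&n-|A'|
\end{array}
\]
The last entry ranges over blocks with $|A'|,|B'|\ge2$.
Note that $L_{ab}=K_{ab}$ if $\delta=0$.

\begin{lemma}\label{LMmatroid}
The sets $S$ with $|S\cap F|\le c(F)$ for all $F\in\mathcal F$
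are the independent sets of a matroid $\bM_\epsilon$ on $E$.
\end{lemma}
\begin{proof}
Put $r(S)=\min_{F\in\mathcal F}\{c(F)+|S\setminus F|\}$.
Then $r(\emptyset)=0$, adding an element increases $r$ by $0$ or $1$,
and $r(S)=|S|$ exactly for the sets in the lemma.
As is usual for matroids given by cyclic flats (cf.\ \cite{BM08}), it suffices to prove
\begin{equation}\label{pair}
r(F\cup F')+r(F\cap F')\le c(F)+c(F')\qquad(F,F'\in\mathcal F).
\end{equation}
Indeed, $r$ is then submodular, because
\[
|(S\cup S')\setminus(F\cup F')|+|(S\cap S')\setminus(F\cap F')|
\le|S\setminus F|+|S'\setminus F'| .
\]
Nested pairs satisfy \eqref{pair} trivially. There are four other cases.

{\em Case 1: both sets are of type $D$, $H$ or $T$.}
Define $T(A',B')$ by the same formula for all blocks; this includes $D_b$ and $H_a$,
with their capacities. We always have $r(T(A',B'))\le n-|A'|$:
use $E$, $\emptyset$, $H_a$ or $D_b$ when $A'=\emptyset$, $B'=\emptyset$,
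$A'=\{a\}$ or $B'=\{b\}$, respectively.
The union and intersection of $T(A',B')$ and $T(A'',B'')$ are
$T(A'\cap A'',B'\cup B'')$ and $T(A'\cup A'',B'\cap B'')$. This gives \eqref{pair}.

{\em Case 2: $F=T(A',B')$ with $|A'|,|B'|\ge2$, and $F'$ is of type $P$, $P_a$, $G$, $K$ or $L$.}
Since $r\le n$, it suffices to show $|F\cap F'|+|A'|\le c(F')$.
By (D3), the left side is at most $289\le\sigma$ for $P$ and $P_a$,
and at most $289+m\le2\sigma$ for the other types.

{\em Case 3: outside Cases 1 and 2, the sets have different indices $a\ne a'$
or different indices $b\ne b'$.}
For $P_a$ and $P_{a'}$, the left side of \eqref{pair} is at most $m+257\le2\sigma$.
Otherwise we may assume that $F$ is of type $H$, $G$, $K$ or $L$, so that $c(F)\ge n-4$,
and that $F'$ is not of type $H$. It suffices to show $r(F\cap F')\le c(F')-4$.
If $F'=G_{b'}$, then $F\cap F'\subseteq(B\cup(A_b\cap A_{b'}))+u$,
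and so $r(F\cap F')\le m+257$.
For the other types, $|F'|\le c(F')+5$, while $|F'\setminus F|\ge254$ by (D2).

{\em Case 4: both sets are among $P,P_a,D,H,G,K,L$ for one pair $(a,b)$.}
We have $P_a\subseteq P\subseteq G$, $P_a\subseteq K\subseteq L\subseteq G$,
$K\subseteq H$ and $D\subseteq L$, and the pair $(D,H)$ belongs to Case~1.
With $t=|A_b|\ge\sigma+1$, the eight remaining pairs are checked as follows.
\[
\begin{array}{c|c|c|c}
F,\ F'&r(F\cup F')\le&r(F\cap F')\le&c(F)+c(F')\\\hline
P,\ D&m+\sigma&2&m+t+1\\
P,\ H&n&\sigma&m+n-1\\
P,\ K&m+\sigma&\sigma&m+2\sigma\\
P,\ L&m+\sigma&\sigma+\delta&m+2\sigma+\delta\\
P_a,\ D&2\sigma+\delta&2-\delta&\sigma+t+1\\
D,\ K&2\sigma+\delta&t+1-\delta&2\sigma+t+1\\
H,\ G&n&2\sigma&n-1+m+\sigma\\
H,\ L&n-1+\delta&2\sigma&n-1+2\sigma+\delta
\end{array}
\]
This completes the proof.
\end{proof}

The matroids $\bM_0$ and $\bM_1$ have the following properties.
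\begin{itemize}
\item[(M1)] $A+u$ is a basis, and $A-a+b+u$ is not a basis if $b\in B_a$.
\item[(M2)] They agree on $A\cup B$, and $r(B)=r(P)=m$.
\item[(M3)] A set $S$ with $|S|=n$ and $|S\cap P|=m$ is a basis if and only if
$|S\cap P_a|\le\sigma$ and $|S\cap(G_b\setminus P)|\le\sigma$ for all $a$ and $b$.
\end{itemize}
Properties (M1) and (M2) are read off from the capacities.
In (M3), the stated conditions are the constraints for $P_a$ and $G_b$.
They bound the intersections of $S$ with $K_{ab}$, $L_{ab}$, $D_b$, $H_a$ and $T(A',B')$
by $2\sigma$, $2\sigma+\delta$, $\sigma+2$, $m+\sigma$ and $m+|B'|+1$, respectively,
and these numbers do not exceed the capacities.

Define $\bM'_\epsilon$ in the same way as $\bM_{1-\epsilon}$,
with the roles of $A$ and $B$ interchanged.
Its distinguished set of rank $m$ is $E\setminus P$, where $P$ is that of $\bM_\epsilon$.
By (M3), the matroids $\bM_\epsilon$ and $\bM'_\epsilon$ have the same bases $S$ with $|S\cap P|=m$.

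\subsection{Two extensions of a valuated matroid}

Extend $\bM_\epsilon$ by a set $\Gamma$ of $m$ elements placed freely in the span of $P$,
and then by a set $\Delta$ of $n$ elements placed freely in the whole matroid.
Join each element of $E$ to itself by an edge of weight $0$.
Join each element of $P$ to all of $\Gamma$, and each element of $E\setminus P$ to all of $\Delta$,
by edges of weight $-1$.
Let $\nu_\epsilon(S)$ be the maximum weight of a matching of $S\subseteq E$
onto a basis of the extended matroid.
Being induced through a bipartite graph, $\nu_\epsilon$ is a valuated matroid
\cite[Section 5.2]{Mspr}.

Its effective domain consists of the $n$-element sets with $|S\cap P|\le m$.
Its finite values are integers in $[-n,0]$, and it vanishes exactly on the bases of $\bM_\epsilon$.
If $|S\cap P|=m$, then $S\cap P$ must be matched onto a basis of the span of $P$.
Hence $\nu_\epsilon(S)+n$ is then the rank of $S$ in
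$(\bM_\epsilon|P)\oplus(\bM_\epsilon/P)$,
the matroid whose bases are those in (M3).

Define $\nu'_\epsilon$ likewise from $\bM'_\epsilon$ and $E\setminus P$.
Its effective domain is given by $|S\cap P|\ge m$,
and $\nu'_\epsilon(S)=\nu_\epsilon(S)$ when $|S\cap P|=m$.
With $C=2n$, put, for $|S|=n$,
\[
\omega_\epsilon(S)=
\begin{cases}
\nu_\epsilon(S)&(|S\cap P|\le m),\\
\nu'_\epsilon(S)-C\,(|S\cap P|-m)&(|S\cap P|\ge m).
\end{cases}
\]

\begin{lemma}\label{LMomega}
The functions $\omega_0$ and $\omega_1$ are valuated matroids.
They are finite on all $n$-element subsets of $E$, and agree on those avoiding $u$.
Moreover, $\Psi(Z)=\omega_0(Z+u)+\omega_1(E\setminus Z)$,
defined for $Z\subseteq A\cup B$ with $|Z|=n-1$, satisfies
\[
\Psi(B)>\Psi(A),\qquad \Psi(B)>\Psi(A-a+b)\quad(a\in A,\ b\in B).
\]
\end{lemma}
\begin{proof}
By (F4) we need only consider $S,S'$ with $|S\setminus S'|=2$.
If one line of the definition applies to both, we use the exchange property
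of $\nu_\epsilon$ or $\nu'_\epsilon$.
Otherwise the sets have $m-1$ and $m+1$ elements in $P$,
and $\omega_\epsilon(S)+\omega_\epsilon(S')\le-C$.
Any exchange then produces two sets with $m$ elements in $P$,
whose total value is at least $-2n=-C$.
The agreement of $\omega_0$ and $\omega_1$ off $u$ follows from (M2) and its counterpart
for $\bM'_\epsilon$.

Recall that $P=B$ for $\epsilon=0$ and $P=B+u$ for $\epsilon=1$.
By (M1), $\Psi(B)=-C(m-1)$ and $\Psi(A)=-Cm$. Finally,
\[
\Psi(A-a+b)=\nu_0(A-a+b+u)+\nu'_1(B-b+a+u)-C(m-1).
\]
By (D1) and (M1), one of the first two terms is negative, and neither is positive.
\end{proof}

\subsection{The counterexample}

Let $D$ exceed the difference of any two finite values of $\omega_0$ and $\omega_1$.
For $Z\subseteq E$ put
\[
\mu_\epsilon(Z)=\max\{\omega_\epsilon(S)-D\,|S\cap\{u\}|\ :\ Z\subseteq S\subseteq E,\ |S|=n\}.
\]
This function is \Mn-concave by (F3): its value at $Z$ is the value at $E\setminus Z$
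of the convolution of a complemented valuated matroid with the zero function on $2^E$.
If $u\notin Z$, the maximum is attained at a set avoiding $u$,
so that $\mu_0(Z)=\mu_1(Z)=:\mu(Z)$. Also $\mu_\epsilon(Z+u)\le\mu(Z)$.

Let $I$ and $J$ be disjoint sets of $k=n+2$ new elements each, and let
$N=A\cup B\cup I\cup J$.
For $Z\subseteq N$ with $|Z|=k+n-1$, write $Z_0=Z\cap(A\cup B)$ and put
\[
f(Z)=
\begin{cases}
\mu_1(Z_0+u)&(I\subseteq Z),\\
\mu_0(Z_0+u)&(J\subseteq Z),\\
\mu(Z_0)&(\text{otherwise}).
\end{cases}
\]
The first two cases are disjoint. On sets of other sizes let $f=-\infty$.

\begin{lemma}
The function $f$ is a valuated matroid.
\end{lemma}
\begin{proof}
Its effective domain is given by $|Z|=k+n-1$ and $|Z_0|\le n$,
and is the basis family of a matroid.
Let $\chi$ be the \Mn-concave function equal to $0$ on the proper subsets of $I+u$
and to $-\infty$ on $I+u$. The convolution of $\mu_1$ and $\chi$,
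evaluated at $(Z_0\cup I')+u$ with $I'\subseteq I$,
equals $\mu_1(Z_0+u)$ if $I'=I$ and $\mu(Z_0)$ otherwise.
Extend it as a function that does not depend on the elements of $J$,
and restrict it to sets of size $k+n-1$.
By (F3) we obtain a valuated matroid that agrees with $f$ on all sets not containing $J$.
Symmetrically, some valuated matroid agrees with $f$ on all sets not containing $I$.

If $Z,Z'\in\dom f$ and $|Z\setminus Z'|=2$, then $|Z\cup Z'|=2k-1$.
Thus $Z\cup Z'$ fails to contain $I$ or fails to contain $J$,
and $f$ agrees with one of these valuated matroids on all its subsets.
Now (F4) applies.
\end{proof}

Take $X=I\cup A$ and $Y=J\cup B$. Then $f(X)+f(Y)=\Psi(B)-2D$.
An $(I,J)$-exchange of finite gain with $|U\setminus I|\le1$
is either $(I,J)$ or $(I+a,J+b)$.
Its gain is $\Psi(A)-\Psi(B)$ or $\Psi(A-a+b)-\Psi(B)$, respectively,
which is negative by Lemma~\ref{LMomega}.

Finally, pass to the dual valuated matroid $f^*(Z)=f(N\setminus Z)$.
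Since $X$ and $Y$ are complementary, they belong to $\dom f^*$,
and every exchange has the same gain for $f^*$ as for $f$.
The set $A\cup B$ has rank $n$ in $\dom f$, so the rank of $I\cup J$ in $\dom f^*$ is
\[
2k-(k+n-1)+n=|I|+1 .
\]
Hence $f^*$ has the properties stated in Theorem~\ref{THcounter}. \qed

\end{document}
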